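\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\us}{\underline{\sigma}}

\begin{document}

\title{An Elementary Proof of the Central Limit Theorem under Sublinear
Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Peng's central limit theorem (CLT) \cite{Peng2007} is the basic limit theorem
for sums with uncertain variance. Its limit, the $G$-normal distribution, is
defined through the equation $\partial_t u=G(\partial_{xx}^2u)$. The original
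proof is a Taylor expansion, and it needs only a weak form of independence.
Its difficulty lies in the smoothness of $u$, which is taken from the interior
estimates for fully nonlinear parabolic equations in \cite{Wang}.

Several later arguments avoid these estimates. Peng \cite{Peng2010} constructs
a limit process by weak compactness. Rokhlin \cite{Rokhlin} treats a variant of
the theorem by half-relaxed limits and the comparison theorem for
semicontinuous viscosity solutions. Krylov \cite{Krylov} mollifies the value
functions of two control problems and uses Bellman's principle and It\^{o}'s
formula. Blessing and Kupper \cite{BK} use Chernoff approximations of convex
semigroups. These methods reach degenerate and multidimensional equations.
They rely, however, on full independence or on a dynamic programming
recursion, and as written they do not cover the weakly independent sequences
of \cite{Peng2007}. The work closest to ours is that of Song \cite{Song}, who
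shows that in one dimension $\partial_{xx}^2u$ is Lipschitz in $x$. He smooths
$G$, solves a quasilinear equation for $\partial_tu$ by classical parabolic
theory, proves a two-point gradient estimate, inverts $G$ and passes to the
limit.

This paper proves the CLT of \cite{Peng2007} as stated there, weak independence
included, from Taylor's formula and the definition of a viscosity solution. We
use no regularity or uniqueness theorem, no compactness of distributions and no
stochastic calculus. In place of $u$ we expand an explicit sequence of
functions. Their second derivatives are uniformly Lipschitz because a certain
difference at step $k+1$ is a convex combination of three such differences at
step $k$.

The ingredients have predecessors. The telescoping sum is Lindeberg's, in the
form used in \cite{Peng2007}. Control of $\partial_{xx}^2u$ through
$G(\partial_{xx}^2u)$ appears in \cite{Song} and, for the trinomial scheme that
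underlies our recursion, in Pei, Peng, Yue and Zheng \cite{PPYZ}. The maximum
principle for a discrete flux is known from the numerical analysis of
degenerate diffusions (see Evje and Karlsen \cite{EK}), and the penalization in
Step 2 below is standard (see \cite{CIL}). Our contribution is to combine this
maximum principle with a cubic spline, so that a single sequence of test
functions can be compared directly with both the sum and its limit.

\section{Sublinear expectations}

We work in the setting of \cite{Peng2007}. Write $C_{poly}(\R^n)$ for the
continuous functions of polynomial growth. The random variables form a linear
space $\mathcal{H}$ of real functions on a set $\Omega$, stable under
composition with functions in $C_{poly}(\R^n)$, $n\geq1$. Given a functional
$\E:\mathcal{H}\to[-\infty,\infty]$, put
$\mathcal{H}_p=\{X\in\mathcal{H}:\E[|X|^p]<\infty\}$.

\begin{definition}
We call $\E$ a \textbf{sublinear expectation} if, for $X,Y\in\mathcal{H}_1$,
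$\lambda\geq0$ and $c\in\R$,

\textbf{(a)} $\E[X]\geq\E[Y]$ whenever $X\geq Y$;

\textbf{(b)} $\E[X+Y]\leq\E[X]+\E[Y]$;

\textbf{(c)} $\E[\lambda X]=\lambda\E[X]$;

\textbf{(d)} $\E[X+c]=\E[X]+c$.
\end{definition}

As usual, it is understood that $\mathcal{H}_1$ is a linear space on which $\E$
is finite, and that it contains the constants and every element of
$\mathcal{H}$ dominated in absolute value by one of its members. From (a) and
(b),
\begin{equation}
|\E[X]-\E[Y]|\leq\E[|X-Y|],\qquad X,Y\in\mathcal{H}_1. \label{eq-contr}
\end{equation}
Throughout, $0<\us\leq\os<\infty$ are fixed and
\[
G(\alpha)=\tfrac12(\os^2\alpha^+-\us^2\alpha^-),\qquad\alpha\in\R.
\]
All difference quotients of $G$ lie in $[\us^2/2,\os^2/2]$.

\begin{proposition}
\label{Prop-quad}Suppose that $X\in\mathcal{H}_2$ satisfies
\begin{equation}
\E[X]=\E[-X]=0,\qquad\E[X^2]=\os^2,\qquad-\E[-X^2]=\us^2. \label{eq-mom}
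\end{equation}
Then $\E[a+bX+\frac12cX^2]=a+G(c)$ for all real $a,b,c$.
\end{proposition}

\begin{proof}
Since $\E[bX]=\E[-bX]=0$, two applications of (b) give
$\E[Z+bX]\leq\E[Z]\leq\E[Z+bX]$ for $Z\in\mathcal{H}_1$. Take
$Z=a+\frac12cX^2$, for which $\E[Z]=a+G(c)$ by (c) and (d).
\end{proof}

\section{A Discrete $G$-Heat Equation}

Let $\|\cdot\|$ be the supremum norm on $\R$, and let $C_b^r(\R)$ consist of
the functions that are bounded and continuous together with their first $r$
derivatives. We use Schoenberg's cubic spline
\[
B(x)=\tfrac16\big((2-|x|)^+\big)^3-\tfrac23\big((1-|x|)^+\big)^3.
\]
It is nonnegative, of class $C^2$ and supported in $[-2,2]$. Its second
derivative $B''(x)=(2-|x|)^+-4(1-|x|)^+$ is affine between consecutive
integers, equals $1,-2,1$ at $-1,0,1$, and vanishes at the other integers.
Hence the periodic function $\sum_{j\in\mathbb{Z}}B(x-j)$ has second derivative
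zero, and its constant value is $B(0)+2B(1)=1$.

\begin{lemma}
\label{Lem-main}Let $\varphi\in C_b^3(\R)$ and $\delta>0$. Put
$h=\os\sqrt{\delta}$ and $L=(2+\os^2/\us^2)\|\varphi'''\|$. There are functions
$f_0=\varphi,f_1,f_2,\ldots$ in $C_b^2(\R)$ such that, for every $k\geq0$,

\emph{(i)} $f_k''$ is $L$-Lipschitz;

\emph{(ii)} $\|f_{k+1}''-f_k''\|\leq Lh$;

\emph{(iii)} $\|f_{k+1}-f_k-\delta G(f_k'')\|\leq\os^2Lh\delta$.
\end{lemma}

\begin{proof}
Starting from $f_0=\varphi$, define
\begin{equation}
f_{k+1}(x)=f_k(x)+\delta\sum_{j\in\mathbb{Z}}v_j^kB\Big(\frac{x}{h}-j\Big),
\qquad v_j^k=G(f_k''(jh)). \label{eq-scheme}
\end{equation}
At each $x$ at most four terms are nonzero, so $f_k\in C_b^2(\R)$ by induction.
Put $d_j^k=v_{j+1}^k-v_j^k$. The function $f_{k+1}''-f_k''$ is affine on each
cell $[jh,(j+1)h]$, and
\begin{equation}
f_{k+1}''(jh)-f_k''(jh)=\os^{-2}(d_j^k-d_{j-1}^k). \label{eq-node}
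\end{equation}
The difference quotients of $G$ lie in $[0,\os^2/2]$, so (\ref{eq-node}) gives
$v_j^{k+1}=v_j^k+a_j(d_j^k-d_{j-1}^k)$ with numbers $a_j\in[0,\frac12]$, which
depend on $k$. Subtracting this identity at $j$ from the one at $j+1$, we get
\begin{equation}
d_j^{k+1}=a_j\,d_{j-1}^k+(1-a_j-a_{j+1})\,d_j^k+a_{j+1}\,d_{j+1}^k.
\label{eq-key}
\end{equation}
This is a convex combination. With $M=\|\varphi'''\|$, it follows that
\begin{equation}
|d_j^k|\leq\sup_i|d_i^0|\leq\tfrac12\os^2Mh\qquad\text{for all }j,k.
\label{eq-d}
\end{equation}

The three assertions follow from this bound. The difference quotients of $G$
are at least $\us^2/2$, so (\ref{eq-d}) gives
$|f_k''((j+1)h)-f_k''(jh)|\leq(\os^2/\us^2)Mh$. Thus $f_k''-\varphi''$, which
is affine on each cell, has slopes of absolute value at most
$(1+\os^2/\us^2)M$. This proves (i). By (\ref{eq-node}) and (\ref{eq-d}), the
piecewise affine function $f_{k+1}''-f_k''$ is bounded by $Mh$, which proves
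(ii). Finally, the sum in (\ref{eq-scheme}) is an average of values of
$G(f_k'')$ at points within $2h$ of $x$. By (i) it differs from $G(f_k''(x))$
by at most $\frac12\os^2L\cdot2h$, which proves (iii).
\end{proof}

\begin{remark}
Identity (\ref{eq-key}) is the discrete form of the equation
$\partial_tz=\partial_x(a\,\partial_xz)$, with $a=G'(\partial_{xx}^2u)$, that
$z=\partial_xG(\partial_{xx}^2u)$ satisfies formally. On the grid there is no
need to differentiate $G$ or to know that $z$ exists.
\end{remark}

\section{Central Limit Theorem}

We first recall the notions that enter the statement. Let $lip_b(\R)$ be the
space of bounded Lipschitz functions on $\R$.

\begin{definition}
Random variables $X,X'\in\mathcal{H}$ are identically distributed if, for every
$\phi\in C_{poly}(\R)$ with $\phi(X)\in\mathcal{H}_1$, one has
$\phi(X')\in\mathcal{H}_1$ and $\E[\phi(X')]=\E[\phi(X)]$.
\end{definition}

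\begin{definition}
Let $X\in\mathcal{H}_2$ and $Y\in\mathcal{H}^n$. We say that $X$ is weakly
independent of $Y$ if
\[
\E[\phi(X,Y)]=\E\big[\,\E[\phi(X,y)]_{y=Y}\big]
\]
for every $\phi(x,y)=\psi_0(y)+\psi_1(y)x+\psi_2(y)x^2$ with $\psi_0,\psi_1,
\psi_2$ bounded and continuous on $\R^n$. Independence requires this identity
for all $\phi\in C_{poly}(\R^{n+1})$ with $\phi(X,Y)\in\mathcal{H}_1$, and so
implies weak independence.
\end{definition}

\begin{definition}
\label{Def-G}Let $\xi$ be a random variable under a sublinear expectation
$\widetilde{\E}$, possibly on another space. It is $G$-normal if, for every
$\varphi\in lip_b(\R)$, the function
$u(t,x)=\widetilde{\E}[\varphi(x+\sqrt{t}\xi)]$ is the bounded continuous
viscosity solution on $[0,\infty)\times\R$ of
\[
\partial_tu-G(\partial_{xx}^2u)=0,\qquad u(0,\cdot)=\varphi.
\]
Here the equation has its usual meaning \cite{CIL}: if $\psi$ is $C^2$ near a
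point $(t,x)$ with $t>0$ at which $u-\psi$ has a local maximum (resp.\
minimum), then $\partial_t\psi-G(\partial_{xx}^2\psi)\leq0$ (resp.\ $\geq0$) at
that point.
\end{definition}

We can now state and prove Peng's theorem.

\begin{theorem}
(Central Limit Theorem) Let $X_1,X_2,\ldots\in\mathcal{H}_3$ be identically
distributed, with $X_1$ satisfying (\ref{eq-mom}). Suppose that $X_{i+1}$ is
independent, or only weakly independent, of $(X_1,\ldots,X_i)$ for every
$i\geq1$. Put $S_n=X_1+\cdots+X_n$ and let $\xi$ be $G$-normal. Then
\begin{equation}
\lim_{n\to\infty}\E\Big[\varphi\Big(\frac{S_n}{\sqrt{n}}\Big)\Big]
=\widetilde{\E}[\varphi(\xi)]\qquad\text{for every }\varphi\in lip_b(\R).
\label{CLT}
\end{equation}
If $\varphi\in C_b^3(\R)$, then for every $n\geq1$
\begin{equation}
\Big|\E\Big[\varphi\Big(\frac{S_n}{\sqrt{n}}\Big)\Big]
-\widetilde{\E}[\varphi(\xi)]\Big|
\leq\Big(2+\frac{\os^2}{\us^2}\Big)
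\Big(\frac16\E[|X_1|^3]+\frac52\os^3\Big)\frac{\|\varphi'''\|}{\sqrt{n}}.
\label{eq-rate}
\end{equation}
\end{theorem}

\begin{proof}
Let first $\varphi\in C_b^3(\R)$. Take $h$, $L$ and $f_k$ from Lemma
\ref{Lem-main} with $\delta=1/n$. We compare each of the two expectations with
$f_n(0)$.

\emph{Step 1: the sum.} Put $Y_0=0$, $Y_i=\sqrt{\delta}S_i$ and
$m=\E[|X_1|^3]$. Fix $0\leq i<n$ and write $f=f_{n-i-1}$. By (i) and Taylor's
formula, $f(Y_{i+1})$ differs by at most $\frac16L\delta^{3/2}|X_{i+1}|^3$ from
\[
Q=f(Y_i)+\sqrt{\delta}f'(Y_i)X_{i+1}+\tfrac12\delta f''(Y_i)X_{i+1}^2.
\]
The coefficients of this polynomial in $X_{i+1}$ are bounded continuous
functions of $(X_1,\ldots,X_i)$, and are constants if $i=0$. Weak independence
and Proposition \ref{Prop-quad} therefore give
\[
\E[Q]=\E[f(Y_i)+\delta G(f''(Y_i))].
\]
By (iii) and (\ref{eq-contr}),
\[
\big|\E[f_{n-i-1}(Y_{i+1})]-\E[f_{n-i}(Y_i)]\big|
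\leq(\tfrac16m+\os^3)L\delta^{3/2}.
\]
Summing over $i$, we obtain
\begin{equation}
\big|\E[\varphi(S_n/\sqrt{n})]-f_n(0)\big|\leq(\tfrac16m+\os^3)L\sqrt{\delta}.
\label{eq-sum}
\end{equation}

\emph{Step 2: the limit.} Let $u$ be as in Definition \ref{Def-G}, and put
$e_k=\|u(k\delta,\cdot)-f_k\|$, so that $e_0=0$. Fix $k$ and let $s=k\delta$.
On the strip $D=[s,s+\delta)\times\R$ set
\[
U(t,x)=f_k(x)+\frac{t-s}{\delta}\big(f_{k+1}(x)-f_k(x)\big).
\]
By (ii) and (iii),
$|\partial_tU-G(\partial_{xx}^2U)|\leq\varepsilon:=\frac32\os^2Lh$. For
$\eta>0$ let
\[
p(t,x)=\varepsilon(t-s)+\eta\Big(x^2+\os^2t+\frac{1}{s+\delta-t}\Big)\geq0.
\]
We have $\partial_tp>\varepsilon+\os^2\eta$, while adding
$\pm\partial_{xx}^2p=\pm2\eta$ to the argument of $G$ changes its value by at
most $\os^2\eta$. Hence, for either sign, $\psi=U\pm p$ satisfies
\[
\pm\big(\partial_t\psi-G(\partial_{xx}^2\psi)\big)>0\qquad\text{on }D.
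\]
By Definition \ref{Def-G}, the function $\pm(u-\psi)=\pm(u-U)-p$ has no local
maximum with $t>s$. It does attain a maximum on $D$, because $u-U$ is bounded
and continuous and $p\to\infty$ as $|x|\to\infty$ or $t\uparrow s+\delta$. The
maximum therefore lies on $t=s$ and is at most $e_k$. Thus $|u-U|\leq e_k+p$ on
$D$. Letting $\eta\downarrow0$ and then $t\uparrow s+\delta$ gives
$e_{k+1}\leq e_k+\varepsilon\delta$. Since
$u(1,0)=\widetilde{\E}[\varphi(\xi)]$, we conclude that
\[
\big|\widetilde{\E}[\varphi(\xi)]-f_n(0)\big|\leq e_n\leq\varepsilon
=\tfrac32\os^3L\sqrt{\delta}.
\]
Together with (\ref{eq-sum}), this proves (\ref{eq-rate}).

\emph{Step 3: general $\varphi$.} If $\varphi\in lip_b(\R)$, its mollifications
$\varphi_r$ belong to $C_b^3(\R)$ and converge to $\varphi$ uniformly. By (a)
and (d), replacing $\varphi$ with $\varphi_r$ changes each of the two
expectations by at most $\|\varphi-\varphi_r\|$. Applying (\ref{eq-rate}) to
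$\varphi_r$, we get
\[
\limsup_{n\to\infty}\big|\E[\varphi(S_n/\sqrt{n})]
-\widetilde{\E}[\varphi(\xi)]\big|\leq2\|\varphi-\varphi_r\|.
\]
The right side can be made arbitrarily small, and (\ref{CLT}) follows.
\end{proof}

\begin{corollary}
Under the same hypotheses, the limit in (\ref{CLT}) is valid for every bounded
uniformly continuous $\varphi$.
\end{corollary}

\begin{proof}
The mollifications of such a function also belong to $C_b^3(\R)$ and converge
uniformly, so Step 3 applies unchanged.
\end{proof}

\begin{remark}
Like the theorem of \cite{Peng2007}, Lemma \ref{Lem-main} is one-dimensional
and assumes $\us>0$. For independent sequences and test functions that are
merely Lipschitz, the bound of order $(1+\log n)/\sqrt{n}$ in \cite{Song} is
sharper than what (\ref{eq-rate}) yields after mollification.
\end{remark}

\end{document}
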